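\documentclass[prl,showpacs,twocolumn]{revtex4}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Non-equilibrium Casimir Pressure in Liquid Mixtures: Profile Shifts and Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
This Letter gives the complete leading-order pressure that non-equilibrium concentration fluctuations exert on the walls of a sealed layer of a liquid mixture in a temperature gradient. Existing theories relate this pressure to the variance of the fluctuations. We show that the fluctuations also shift the average concentration and temperature profiles, and that these shifts contribute in the same order. For rigid, impermeable, conducting walls and large Lewis and Schmidt numbers, we obtain the pressure at every solutal Rayleigh number for which the layer is stable. The heat of mixing drops out, and a term linear in the Soret coefficient appears that survives in an ideal mixture. Under strong stable stratification the pressure decays with the layer thickness $L$ as $L^{-1/4}$ instead of $L^{-1}$. At the onset of convection it diverges logarithmically.
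\end{abstract}

\pacs{05.40.-a, 65.40.De, 05.70.Ln}

\maketitle

A medium with long-range fluctuations exerts forces on the boundaries that confine it~\cite{Kardar}. The electromagnetic vacuum~\cite{Casimir} and a fluid at its critical point~\cite{Fisher} are the classic equilibrium cases. In a fluid with a temperature or concentration gradient, coupling to the viscous modes makes the fluctuations grow as $k^{-4}$ at small wave numbers $k$~\cite{KCD,Law,Book}. Kirkpatrick, Ortiz de Z\'arate, and Sengers (KOS) predicted that these non-equilibrium (NE) fluctuations produce an unusually large Casimir-like pressure~\cite{KOS13,KOS14}.

In this Letter we study a binary liquid sealed between horizontal plates a distance $L$ apart, the upper plate being warmer by an amount $\Delta T$ of either sign. The Soret effect sets up a difference $\Delta w=-w(1-w)S_T\Delta T$ in the solute mass fraction $w$, where $S_T$ is the Soret coefficient. Without gravity, the KOS result for this system~\cite{KOS15,KOS16} can be written as
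\begin{equation}\label{old}
p_{\rm KOS}=\frac{k_{\rm B}T}{\eta DL}\,
\frac{\rho v_{ww}-\alpha h_{ww}/c_p}{2\kappa_S}\,\overline F\,(\Delta w)^2 .
\end{equation}
Here $\eta=\rho\nu$ is the shear viscosity, $D$ the diffusion coefficient, $\rho=1/v$ the density, $h$ the specific enthalpy, $c_p$ the specific heat, $\alpha$ the thermal expansion coefficient, and $\kappa_S$ the adiabatic compressibility. On $\rho$, $v$, $h$, and the thermal conductivity $\lambda$, subscripts $T$ and $w$ denote derivatives at constant pressure. The amplitude $\overline F$ measures the variance of the fluctuations. It was $3.11\times10^{-3}$ in Ref.~\cite{KOS15}, and became $5.724\times10^{-3}$ when mechanical equilibrium was imposed~\cite{KOS16}. Gravity, treated for a one-component fluid in Ref.~\cite{KOS14}, was expected to matter little away from an instability. Recently Pruszczyk, Cerbino, and Gambassi included gravity for an isothermal mixture, using stress-free walls of fixed concentration and concentrating on plates parallel to the gradient~\cite{PCG}.

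In all these theories the pressure is a thermodynamic coefficient times a variance. It is known, however, that the same fluctuations carry an average flux, which depends on confinement and on gravity~\cite{KOS14,Brogioli,Donev11,DFV}. Such a flux shifts the average profiles. We show that the shifts change the pressure in the same order as Eq.~\eqref{old}, and we calculate all contributions of that order for realistic walls, with gravity. The result is Eq.~\eqref{main}.

We work within fluctuating hydrodynamics. As in Refs.~\cite{KOS15,KOS16}, the Lewis number $Le=\lambda/\rho c_pD$ and the Schmidt number $\nu/D$ are taken to be large. Sound, viscous heating, barodiffusion, and compression by the weight of the liquid are neglected, so that the pressure $p$ in the equation of state is uniform. Equilibrium fluctuations are contained in the measured fluid properties, and correlations due to the spatial variation of the noise are known to be much weaker than those retained~\cite{KOS16a}. Two parameters remain,
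\begin{equation}\label{par}
\epsilon=\frac{k_{\rm B}T}{\eta DL},\qquad
R=-\frac{g\beta\,\Delta w\,L^3}{\nu D},
\end{equation}
with $g$ the gravitational acceleration and $\beta=\rho_w/\rho$. The first is a molecular length divided by $L$. The second is the solutal Rayleigh number, counted positive for stable stratification. We expand to second order in $\Delta T$ at fixed $R$, and to first order in $\epsilon$. Lengths are measured in units of $L$ and times in units of $L^2/D$, with the plates at $z=\pm\frac12$.

To find the pressure we start from the energy balance~\cite{deGroot}, which in dimensional form reads
\begin{equation}\label{energy}
\nabla\!\cdot\!(\lambda\nabla T)=\rho c_p\frac{dT}{dt}-\alpha T\frac{dp}{dt}
+\mathbf J\!\cdot\!\nabla h_w+\nabla\!\cdot\!(Q^*\mathbf J),
\end{equation}
where $\mathbf J$ is the diffusion flux and $Q^*$ the heat of transport. For the concentration mode, the time derivatives, the velocity, and $\mathbf J$ are all proportional to $D$. The right-hand side is therefore of relative order $1/Le$, and in the limit
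\begin{equation}\label{slave}
\nabla\cdot[\lambda(T,w)\nabla T]=0 .
\end{equation}
The heat of mixing enters the hydrodynamic equations only through $\mathbf J\cdot\nabla h_w$, and has now disappeared.

Let $\tilde T$, $\tilde w$, and $p-p_0$ be the deviations from the equilibrium state of the same cell at the average of the plate temperatures, and let an overbar denote a volume average. To first order, Eq.~\eqref{slave} gives $\tilde T=z\Delta T$. The second-order correction $\tilde T_2$ vanishes at the plates, and the horizontal average of $\lambda\partial_z\tilde T_2+(\lambda_T\tilde T+\lambda_w\tilde w)\Delta T$ is independent of $z$. Multiplying by $z$ and integrating by parts, we find
\begin{equation}\label{Tbar}
\lambda\,\overline{\tilde T}=\lambda_T\overline{\tilde T^2}+\lambda_w\overline{\tilde T\tilde w}.
\end{equation}
Conservation of solute, $\overline{\rho\tilde w}=0$, and of total mass require, to second order,
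\begin{align}
\overline{\tilde w}&=\alpha\overline{\tilde T\tilde w}-\beta\overline{\tilde w^2},\label{wbar}\\
\kappa_T(p-p_0)&=\alpha\overline{\tilde T}-\beta\overline{\tilde w}\notag\\
&\quad-\frac{\rho_{TT}\overline{\tilde T^2}+2\rho_{Tw}\overline{\tilde T\tilde w}+\rho_{ww}\overline{\tilde w^2}}{2\rho},\label{mass}
\end{align}
where $\kappa_T$ is the isothermal compressibility. We insert Eqs.~\eqref{Tbar} and~\eqref{wbar} into Eq.~\eqref{mass} and use $\partial\alpha/\partial w=-\rho_{Tw}/\rho-\alpha\beta$ and $\rho v_{ww}=2\beta^2-\rho_{ww}/\rho$. This yields
\begin{equation}\label{eos}
\kappa_T(p-p_0)=b_0\overline{\tilde T^2}+b_1\overline{\tilde T\tilde w}+b_2\overline{\tilde w^2},
\end{equation}
with
\begin{equation}\label{b}
b_0=\frac{\alpha\lambda_T}{\lambda}-\frac{\rho_{TT}}{2\rho},\quad
b_1=\frac1\lambda\frac{\partial(\alpha\lambda)}{\partial w},\quad
b_2=\frac{\rho v_{ww}}{2}.
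\end{equation}
Equation~\eqref{eos} holds for each realization of the noise. Since it is quadratic, $\tilde w$ is needed only to first order in $\Delta T$. The variation of $D$, $S_T$, and $\eta$ across the layer thus plays no role.

In that order $\tilde w=(z+\theta)\Delta w$, where $\theta$ obeys the Boussinesq equation
\begin{equation}\label{theta}
\partial_t\theta+\mathbf u\cdot\nabla\theta+u_z=\nabla^2\theta ,
\end{equation}
with $\partial_z\theta=0$ at the plates and a divergence-free velocity $\mathbf u$ that vanishes there. Averaging Eq.~\eqref{theta} over the noise gives $\partial_z\langle\theta\rangle=\langle u_z\theta\rangle$. Hence $\langle\theta\rangle$ is of order $\epsilon$, just like $\langle\theta^2\rangle$. With $f(z)=\frac14-z^2$ we define two amplitudes,
\begin{equation}\label{def}
\epsilon F=\overline{\langle\theta^2\rangle},\qquad
\epsilon\Phi=\overline{z\langle\theta\rangle}=\tfrac12\overline{f\langle u_z\theta\rangle}.
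\end{equation}
Then $\overline{\langle\tilde T\tilde w\rangle}=(\frac1{12}+\epsilon\Phi)\Delta T\Delta w$ and $\overline{\langle\tilde w^2\rangle}=(\frac1{12}+2\epsilon\Phi+\epsilon F)(\Delta w)^2$. The terms in Eq.~\eqref{eos} without $\epsilon$ form the ordinary thermal pressure, which does not depend on $L$. The remainder is the NE Casimir pressure:
\begin{multline}\label{main}
p_{\rm NE}^w=\frac{k_{\rm B}T(\Delta T)^2}{\kappa_T\eta DL}
\bigg\{-\frac{w(1-w)S_T}{\lambda}\,\frac{\partial(\alpha\lambda)}{\partial w}\,\Phi(R)\\
+\frac{\rho v_{ww}}{2}\,w^2(1-w)^2S_T^2\,\big[F(R)+2\Phi(R)\big]\bigg\}.
\end{multline}

To first order in $\epsilon$, the amplitudes follow from the linearized fluctuation equations. For a horizontal wave number $q$, let $A=q^2-\partial_z^2$ with vanishing derivative at the plates. Let $G$ be $q^2$ times the inverse of $(q^2-\partial_z^2)^2$ with vanishing value and derivative there. The diffusion and Stokes equations then read~\cite{Fornes,OKS15}
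\begin{equation}\label{lin}
\partial_t\theta=-A\theta-u_z,\qquad u_z=RG\theta+\xi ,
\end{equation}
where the thermal velocity $\xi$ has covariance $2\epsilon G(z,z')\delta(t-t')$. The operator $M=A+RG$ is symmetric. It is positive for all $q>0$ when $R>-720$, the threshold of convection~\cite{Hurle,Chapman}. The stationary covariance $\epsilon C$ of $\theta$ satisfies
\begin{equation}\label{lyap}
MC+CM=2G .
\end{equation}
By the first of Eqs.~\eqref{lin}, stationarity also implies that the flux $\langle u_z\theta\rangle$ carried by this mode is the diagonal of $-\frac12\epsilon(AC+CA)$. Its integral with the weight $f$ is $-\epsilon W$, where
\begin{equation}\label{W}
W(q)=\tfrac12\Tr[(fA+Af)C]=\Tr[f(G-RGC)].
\end{equation}
In an unbounded liquid without gravity the flux per mode is $-\epsilon/4q$. This is the contribution of the viscous modes to the measured $D$~\cite{Bedeaux,DFV}. It is already included in $\Delta w$ and must be subtracted. Since $\overline f=\frac16$, we obtain
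\begin{align}
F(R)&=\frac1{2\pi}\int_0^\infty q\,\Tr C\,dq ,\label{F}\\
\Phi(R)&=\frac1{4\pi}\int_0^\infty q\left[\frac1{24q}-W(q)\right]dq .\label{Phi}
\end{align}
Both integrals converge without a molecular cutoff.

The no-slip condition can be handled exactly. Let $e_+$ and $e_-$ be $\cosh qz$ and $\sinh qz$, normalized on the layer, and let $\Pi$ project onto them. For any function $\varphi$, the function $u=A^{-1}(1-\Pi)A^{-1}\varphi$ satisfies $(q^2-\partial_z^2)^2u=\varphi$ and has zero slope at the plates. Because $Au$ is orthogonal to $e_\pm$, Green's identity shows that $u$ itself vanishes at the plates. Therefore
\begin{equation}\label{rank2}
G=\hat G-P,\quad \hat G=q^2A^{-2},\quad P=\sum_\pm|\psi_\pm\rangle\langle\psi_\pm| ,
\end{equation}
with $\psi_\pm=qA^{-1}e_\pm$. The eigenfunctions of $A$ are $\cos n\pi(z-\frac12)$, with eigenvalues $a_n=q^2+n^2\pi^2$. We write $\sum^+$ and $\sum^-$ for sums over all even and all odd integers, and $S_k^\pm=\sum^\pm a_n^{-k}$. The squared component of $\psi_\pm$ along a normalized eigenfunction of the same parity is $(2-\delta_{n0})q^2/(a_n^4S_2^\pm)$. Equation~\eqref{rank2} is an operator form of the matrix elements used without gravity in Refs.~\cite{OKS15,KOS16}.

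A hat will mark any quantity calculated with $\hat G$ in place of $G$. Such operators are diagonal, and $\hat C$ has eigenvalues $\hat C_n=q^2/(a_n^3+Rq^2)$. In each parity sector $M$ differs from $\hat M$ by a term of rank one. With $N=(\hat M+i\omega)^{-1}$, the solution of Eq.~\eqref{lyap} is thus
\begin{gather}
C=\frac1\pi\int_{-\infty}^\infty(M+i\omega)^{-1}G\,(M-i\omega)^{-1}d\omega ,\notag\\
(M+i\omega)^{-1}=N+\sum_\pm\frac{RN|\psi_\pm\rangle\langle\psi_\pm|N}{1-R\langle\psi_\pm|N|\psi_\pm\rangle},\label{res}
\end{gather}
which reduces $\Phi$ to explicit sums and quadratures for all $R>-720$.

For $F$ we can go further. Equation~\eqref{lyap} gives $\Tr C=\Tr(M^{-1}G)=\partial_R\ln Z$, where $Z=\det(1+RA^{-1}G)$. The factor $1-R\langle\psi_\pm|\hat M^{-1}|\psi_\pm\rangle$ contributed by each sector equals $\sum^\pm a_n\hat C_n/(q^2S_2^\pm)$, so that
\begin{gather}
Z=\prod_{n\ge0}\Big(1+\frac{Rq^2}{a_n^3}\Big)\prod_\pm\frac{\sum^\pm a_n\hat C_n}{q^2S_2^\pm},\label{Z}\\
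\Tr C=\sum_{n\ge0}\hat C_n-\sum_\pm\frac{\sum^\pm a_n\hat C_n^2}{\sum^\pm a_n\hat C_n}.\label{trC}
\end{gather}
Let $s_j$ be the three cube roots of $Rq^2$, and $k_j^2=q^2+s_j$. We use partial fractions, together with $S_1^+=\coth(q/2)/2q$ and $S_1^-=\tanh(q/2)/2q$. Up to a factor independent of $R$, this gives
\begin{equation}\label{closed}
Z\propto\prod_jk_j\sinh k_j\;\sum_j\frac{\coth\frac{k_j}2}{s_jk_j}\;\sum_j\frac{\tanh\frac{k_j}2}{s_jk_j}.
\end{equation}
The variance is thus determined by the characteristic determinant of the B\'enard problem with fixed-flux walls.

We first evaluate the amplitudes without gravity. Equation~\eqref{trC} then becomes
\begin{equation}\label{trC0}
\Tr C=\frac1{2q^4}+q^2\sum_\pm\left(\frac{S_3^\pm}2-\frac{S_5^\pm}{S_2^\pm}\right),
\end{equation}
with $S_{k+1}^\pm=-(2kq)^{-1}\partial_qS_k^\pm$. For $\Phi$ we need only the diagonal of $G$. Writing $x=2qz$, $\mathsf s=\sinh q$, and $\mathsf c=\cosh q$, we find from Eq.~\eqref{rank2}
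\begin{align}
8q(\mathsf s^2&-q^2)\,G(z,z)\notag\\
&=q\big[q^2+2-x^2+2\mathsf c\,(x\sinh x-\cosh x)\big]\notag\\
&\quad-\mathsf s\big[(q^2+2+x^2)\cosh x-2x\sinh x-2\mathsf c\big].\label{diag}
\end{align}
Integration with the weight $f$ gives $\Tr(fG)=I(q)/4q$, where
\begin{equation}\label{I}
I=\frac{\frac13(\mathsf{sc}+q)+\frac2{15}q^3-4/q-6\,\mathsf{sc}/q^2+10\,\mathsf s^2/q^3}{2(\mathsf s^2-q^2)} ,
\end{equation}
and $\Phi(0)=(16\pi)^{-1}\int_0^\infty(\frac16-I)\,dq$.

These integrals can be done by hand. For $q=1,\dots,6$, the values of $10^3q\Tr C$ are 1.354, 2.463, 3.071, 3.139, 2.868, 2.479, and those of $10^2I$ are 0.202, 1.403, 3.731, 6.462, 8.867, 10.695. For $q\ge7$ we have $q\Tr C\simeq\frac3{16}q^{-2}-\frac{19}{32}q^{-3}$ and $I\simeq\frac16-3q^{-2}+5q^{-3}$ to within 0.2\%. At small $q$, $\Tr C\to1/720$ and $I\simeq2q^3/945$. The trapezoidal rule with the Euler-Maclaurin end correction yields
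\begin{equation}\label{numbers}
F(0)\simeq5.94\times10^{-3},\qquad \Phi(0)\simeq2.33\times10^{-2}.
\end{equation}
The amplitude of Ref.~\cite{KOS15} is the $n=0$ term of the trace in $F(0)$. The amplitude of Ref.~\cite{KOS16} is $F(0)$ itself, evaluated there numerically from a mode series. The modes beyond the $n$th contribute about $1/(8\pi^3n)$, and this slow convergence may explain the 4\% difference.

The sign and size of $\Phi(0)$ have a simple origin. At a distance $s\ll1$ from a plate and for $q\gg1$, Eq.~\eqref{diag} reduces to $4qG=1-(1+2qs+2q^2s^2)e^{-2qs}$. It follows that $\partial_z\langle\theta\rangle\simeq3\epsilon/16\pi s$. For a Brownian solute of radius $a$, with $D=k_{\rm B}T/6\pi\eta a$, this equals $9a/8sL$, which is Lorentz's wall correction to the mobility of a sphere~\cite{Happel}. The wall hinders diffusion more than thermodiffusion and so steepens the Soret profile, an effect known for single colloidal particles~\cite{Wurger}. The correction decays only as $1/s$ and extends across the whole layer. The molecular region $s\lesssim\epsilon$, where the expansion fails, is suppressed by the weight $f$.

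It is instructive to see how Eq.~\eqref{old} is related to Eq.~\eqref{main}. Suppose that a variance $\sigma$ of $w$ is created while the average energy and mass densities are held fixed. The temperature must then change by $\delta T=(\alpha T\delta p/\rho-\frac12h_{ww}\sigma)/c_p$. Inserting this into $\kappa_T\delta p=\alpha\delta T+b_2\sigma$ reproduces the coefficient in Eq.~\eqref{old}. Between conducting plates this $\delta T$ is conducted away, and Eq.~\eqref{Tbar} applies instead. That removes $h_{ww}$ and replaces $\kappa_S$ by $\kappa_T$. The shift of the concentration profile then multiplies the volume-of-mixing term by $1+2\Phi(0)/F(0)\simeq8.9$. It also adds the first term of Eq.~\eqref{main}, which is linear in $S_T$ and survives in an ideal mixture, where Eq.~\eqref{old} vanishes.

We next consider the approach to convection. The zeros $R=-R_j(q)$ of $Z$ are the marginal stability curves, and $\Tr C=\sum_j[R+R_j(q)]^{-1}$. The lowest curve has its minimum at $q=0$~\cite{Hurle,Chapman}. By Eq.~\eqref{Z} it satisfies
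\begin{equation}
\frac1{R_1-q^4}=\sum_{n\ne0}{}^{\!+}\,\frac{a_n}{a_n^3-R_1q^2}.
\end{equation}
The sums of $(n\pi)^{-4}$, $(n\pi)^{-6}$, and $(n\pi)^{-10}$ over even $n\ne0$ are $1/720$, $1/30240$, and $1/47900160$. They give the familiar expansion $R_1=720[1+\frac{17}{462}q^2+O(q^4)]$. The other curves stay away from 720, and Eq.~\eqref{F} yields
\begin{equation}\label{log}
F(R)=\frac{77}{8160\pi}\ln\frac{720}{720+R}+O(1),\quad R\to-720 .
\end{equation}
In contrast, $\Phi$ stays finite. Indeed, $|\Tr(fGC)|\le\frac14\|G\|\Tr C$, and at small $q$ we have $\|G\|=O(q^2)$ and $\Tr C=O(q^{-2})$ up to the threshold. The pressure therefore diverges logarithmically, with the sign of $v_{ww}$, until nonlinear terms intervene.

For strong stable stratification, $R\gg1$, we shall show that $P$ may be dropped and the sums over $n$ replaced by integrals. With $a_n=k^2$ and $q=k\sin\vartheta$, Eqs.~\eqref{F} and~\eqref{Phi} then become
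\begin{align}
F_{\rm b}&=\int\!\frac{d^3k}{(2\pi)^3}\frac{\sin^2\vartheta}{k^4+R\sin^2\vartheta}
=\frac{\Gamma(\frac74)\,R^{-1/4}}{8\sqrt{2\pi}\,\Gamma(\frac94)},\label{Fb}\\
\Phi_{\rm b}&=\frac1{12}\int\!\frac{d^3k}{(2\pi)^3}\frac{Rk^{-2}\sin^4\vartheta}{k^4+R\sin^2\vartheta}
=\frac{\Gamma(\frac94)\,R^{1/4}}{96\sqrt{2\pi}\,\Gamma(\frac{11}4)}.\label{Phib}
\end{align}
The first integral is the bulk variance, also given in Ref.~\cite{PCG}. The second expresses the suppression of the bulk fluctuation flux by gravity, an effect found by Brogioli and Vailati~\cite{Brogioli}. What remains to be established is that they govern the layer with realistic walls, and we prove
\begin{equation}\label{bounds}
|F-F_{\rm b}|\le\frac{R^{-1/2}}4,\quad
|\Phi-\Phi_{\rm b}|\le\frac{17}{64\pi}+O(R^{-1/4}).
\end{equation}
In Eq.~\eqref{trC} each ratio is a weighted average of the decreasing positive numbers $\hat C_n$, and so lies between 0 and $\hat C_0=1/(q^4+R)$. The excess of the first sum over its integral lies in the same range. The total error is at most $2\hat C_0$, which gives the first bound.

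For the second bound we put $K=(Rq^2)^{1/3}$ and $X=1-R\hat C$. Subtracting Eq.~\eqref{lyap} for $\hat C$ from that for $C$, we find
\begin{equation}\label{dC}
C-\hat C=-\int_0^\infty e^{-Mt}(PX+XP)\,e^{-Mt}dt .
\end{equation}
The eigenvalues of $X$ are $a_n^3/(a_n^3+K^3)\le\min(1,a_n/K)$. Since $\|\psi_\pm\|\le1/q$ and $\|A\psi_\pm\|=q$, the trace norm obeys $\|PX\|_1\le2\min(q^{-2},K^{-1})$. In the cosine basis $f_{00}=\frac16$ and $f_{nn}=\frac16-1/(2\pi^2n^2)$, so that $\sum_n|f_{nn}-\frac16|=\frac1{12}$. The bulk counterpart of $\hat W=\sum_nf_{nn}a_n\hat C_n$ is $W_{\rm b}=\frac16\int_0^\infty a_n\hat C_n\,dn$.

Consider first $q\le R^{1/4}$. The operator $H=fA+Af$ has the quadratic form $2\int[f(q^2u^2+u'^2)+f'uu']\,dz$. Since $0\le f\le\frac14$ and $|f'|\le1$, we have $\pm H\le(\frac12+\frac1q)A\le(\frac12+\frac1q)M$. The norm of $\int_0^\infty e^{-Mt}He^{-Mt}dt$ is then at most $\frac14+\frac1{2q}$, and Eqs.~\eqref{W} and~\eqref{dC} give $|W-\hat W|\le(\frac12+\frac1q)/K$. As a function of $n$, $a_n\hat C_n$ has a single maximum, which does not exceed $q^2/K^2\le1/K$. Its total variation is at most $2/K$, whence $|\hat W-W_{\rm b}|\le(\frac13+\frac1{12})/K$. This range contributes at most $\frac34+3R^{-1/4}$ to $\int q|W-W_{\rm b}|\,dq$.

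For $q>R^{1/4}$ we compare $W=I/4q-R\Tr(fGC)$ with $W_{\rm b}=1/24q-\frac R6\int_0^\infty\hat G_n\hat C_n\,dn$. The difference $I-\frac16=O(q^{-2})$ contributes $O(R^{-1/4})$. We have $\|G\|\le q^{-2}$, $\|\hat C\|\le q^{-4}$, and $\|P\|_1\le2q^{-2}$, while Eq.~\eqref{dC} with $M\ge q^2$ gives $\|C-\hat C\|_1\le2q^{-4}$. Replacing $GC$ by $\hat G\hat C$ thus changes $\Tr(fGC)$ by at most $q^{-6}$. Because $\hat G_n\hat C_n\le q^{-6}$ decreases with $n$, passing to the integral costs at most $(\frac16+\frac1{12})q^{-6}$. These two errors contribute $\frac5{16}$. Adding both ranges and dividing by $4\pi$ completes the proof of Eq.~\eqref{bounds}.

At large $R$, therefore, the profile shift exceeds the variance by a factor $2\Phi/F\simeq0.145R^{1/2}$, and Eq.~\eqref{main} becomes
\begin{multline}\label{quarter}
p_{\rm NE}^w\simeq2.93\times10^{-3}\,\frac{k_{\rm B}T}{\kappa_T\eta D}
\left(\frac{g|\beta\Delta w|}{\nu DL}\right)^{1/4}\\
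\times\big[b_1\Delta T\Delta w+2b_2(\Delta w)^2\big].
\end{multline}
The pressure is proportional to $g^{1/4}|\Delta T|^{9/4}L^{-1/4}$, whereas the variance alone would give $L^{-7/4}$. Although gravity quenches the fluctuations, it lengthens the range of the Casimir pressure. The physical reason is that the quenched modes no longer help to remix the liquid, so that the Soret separation grows.

\begin{table}
\caption{Estimated pressures from concentration fluctuations in toluene+$n$-hexane heated from above ($T=298$~K, $\Delta T=25$~K).}
\begin{ruledtabular}
\begin{tabular}{lccc}
$L$ (m)&$10^{-6}$&$10^{-4}$&$10^{-2}$\\
\colrule
$p_{\rm KOS}$ (Pa)\footnote{From Ref.~\cite{KOS16}; the last entry is scaled as $1/L$.}&$4\times10^{-1}$&$4\times10^{-3}$&$4\times10^{-5}$\\
Eq.~\eqref{main}, $g=0$ (Pa)&$8$&$8\times10^{-2}$&$8\times10^{-4}$\\
$R$ on Earth&$4\times10^{-5}$&$4\times10^{1}$&$4\times10^{7}$\\
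Eq.~\eqref{quarter} (Pa)&--&--&$8\times10^{-3}$\\
\end{tabular}
\end{ruledtabular}
\label{T1}
\end{table}

Table~\ref{T1} illustrates the magnitudes for one of the mixtures considered by KOS. We take $w=0.5$ and $S_T=3.2\times10^{-3}$~K$^{-1}$~\cite{KOS15}, together with the representative values $\eta=3.7\times10^{-4}$~Pa\,s, $D=2.8\times10^{-9}$~m$^2$/s, $\rho=750$~kg/m$^3$, $\kappa_T=1.2\times10^{-9}$~Pa$^{-1}$, and $\beta=0.27$. From the difference in $\alpha\lambda$ between the pure liquids we estimate $b_1\approx-2\times10^{-4}$~K$^{-1}$, and we neglect the small excess volume. These are order-of-magnitude inputs. They give a pressure about 20 times the earlier prediction without gravity, and about 200 times for a 1~cm layer on Earth.

For a measurement, one may use the plate between two liquid layers proposed in Ref.~\cite{KOS15}. The ordinary thermal pressure, which is much larger than $p_{\rm NE}^w$, then cancels between the two sides. The layers must be sealed from each other, because $p$ is uniform throughout any connected volume. The function $\Phi$ can also be tested without a pressure measurement, for instance in a simulation. By Eq.~\eqref{def}, the first moment of the concentration profile exceeds its macroscopic value by the factor $1+12\epsilon\Phi(R)$.

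Equation~\eqref{main} is the leading term of an expansion, and two further contributions should be kept in mind. First, NE temperature fluctuations add terms that are suppressed by $1/Le$ but carry different thermodynamic prefactors. We have not calculated them, and they need not be small in mixtures of simple liquids such as that of Table~\ref{T1}. Second, molecular layers at the plates can add a wall-specific term proportional to $(\Delta T)^2/L$, as they can to Eq.~\eqref{old}. Such a local term does not depend on $g$. The dependence on $R$, and in particular Eqs.~\eqref{log} and~\eqref{quarter}, therefore offers the clearest signature of the NE Casimir effect in a mixture.

\end{document}
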